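\documentclass[11pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\def\R{\mathbb{R}}
\def\C{\mathbb{C}}
\def\T{\mathbb{T}}
\def\cN{\mathcal{N}}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}
\allowdisplaybreaks

\begin{document}

\title{Periodic patterns and bistability of a prey-taxis system}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
This paper deals with the large time behavior of the prey-taxis system with Lotka--Volterra kinetics, constant coefficients and Neumann boundary conditions. Its coexistence steady state is linearly stable for all parameters, and is known to be globally stable when prey-taxis is weak relative to diffusion. We show that global stability is false without such a restriction. On every smooth bounded domain in two or three dimensions that has a simple positive Neumann eigenvalue, we construct spatially inhomogeneous time-periodic solutions for suitable parameters. On certain convex planar domains we furthermore obtain orbitally asymptotically stable ones, so that the system is bistable. The solutions arise from a resonance between weakly damped population waves.
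\end{abstract}

\maketitle

\section{Introduction and main results}

Many predators do not search for food at random, but drift towards places where their prey is more abundant. This behavior, called prey-taxis, was modeled by Kareiva and Odell \cite{KO} in a study of ladybugs feeding on aphids. With constant motilities their model takes the form
\begin{equation}\label{general}
\begin{cases}
u_t=d_1\Delta u+f(u)-vF(u),\\
v_t=d_2\Delta v-\chi\nabla\cdot(v\nabla u)+cvF(u)-vh(v).
\end{cases}
\end{equation}
Here $u$ and $v$ are the densities of the prey and the predator, $d_1,d_2>0$ are diffusion rates, $\chi>0$ is the prey-taxis coefficient and $c>0$ is a conversion rate. The functions $f$, $F$ and $h$ describe the prey growth, the functional response and the predator mortality. The basic choice is the Lotka--Volterra one, in which $f$ is logistic, $F$ is linear and $h$ is constant. If a coexistence steady state exists, we may use it as the unit of density and rescale time to obtain
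\begin{equation}\label{model}
\begin{cases}
u_t=d_1\Delta u+u(1-v)+\varepsilon u(1-u),&x\in\Omega,\ t>0,\\
v_t=d_2\Delta v-\chi\nabla\cdot(v\nabla u)+\gamma v(u-1),&x\in\Omega,\ t>0,\\
\partial_\nu u=\partial_\nu v=0,&x\in\partial\Omega,\ t>0,
\end{cases}
\end{equation}
where $\Omega\subset\R^N$ is a smooth bounded domain with outward normal $\nu$, and $\gamma,\varepsilon>0$. The coexistence steady state is now $(1,1)$, and the carrying capacity of the prey is $K=1+1/\varepsilon$.

The existing results point to a stabilizing role of prey-taxis. Lee, Hillen and Lewis \cite{LHL} reached this conclusion for a range of kinetics and observed no patterns when the taxis is strong. Wu, Shi and Wu \cite{WSW} proved global existence and persistence for small $\chi$. Jin and Wang \cite{JW} proved global boundedness for all $\chi$ when $N=2$, together with a global stability theorem. For \eqref{model}, their theorem says that all positive solutions converge to $(1,1)$ if
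\begin{equation}\label{small}
\chi^2K^2<4\gamma d_1d_2 .
\end{equation}
This condition comes from the bound $\limsup_{t\to\infty}u\le K$ and the identity
\[
\frac{d}{dt}\int_\Omega\big(\gamma(u-\ln u)+v-\ln v\big)
=-\int_\Omega\Big(\gamma d_1\frac{|\nabla u|^2}{u^2}-\chi\frac{\nabla u\cdot\nabla v}{v}+d_2\frac{|\nabla v|^2}{v^2}\Big)-\gamma\varepsilon\int_\Omega(u-1)^2 .
\]
Restrictions of the same kind remain in later extensions (cf. \cite{JW2,WSW2}). On the other hand, $(1,1)$ is linearly stable for all parameters; see \cite{Fuest} for nonlinear stability near constant states in related systems. Patterns have been found for other kinetics or with additional species, in regimes where the constant state is linearly unstable (cf. \cite{JW2,WWY,CCJ1}). The classical prey-taxis model itself is commonly regarded as unable to produce them (see, e.g., the introduction of \cite{CCJ2}). This leaves the following question, which to our knowledge has not been answered:
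\begin{center}
\emph{Is $(1,1)$ globally asymptotically stable for \eqref{model} without condition \eqref{small}?}
\end{center}
The purpose of this paper is to show that it is not, and that prey-taxis can even create a second attractor.

The difficulty is that the usual sources of patterns are absent. Neither a Turing nor a Hopf bifurcation from $(1,1)$ occurs at positive parameters, and there are no nonconstant positive steady states (Proposition \ref{steady}). We therefore consider slow diffusion and a large carrying capacity, namely
\begin{equation}\label{scaling}
(\varepsilon,d_1,d_2)=\kappa\,(D_0,D_1,D_2),\qquad 0<\kappa\ll1,
\end{equation}
with fixed $D_0,D_1,D_2>0$. A Neumann mode with eigenvalue $\lambda$ is then a weakly damped wave of frequency $\sqrt{\gamma+\chi\lambda}$. We choose $\chi$ so that one frequency is nearly twice another. The two coefficients coupling these waves turn out to have a non-real product (Lemma \ref{coupling}), so their interaction can overcome the damping. Instability caused by complex coupling coefficients is familiar from amplitude equations in plasma and fluid dynamics \cite{WW,Craik}, and the reduction to resonant interactions is a standard idea in fast singular limits \cite{Schochet}. The work here is to find such a resonance in \eqref{model} and to control the infinitely many remaining waves, which are also weakly damped.

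By a \emph{periodic pattern} we mean a positive classical solution of \eqref{model} which is defined for all $t\in\R$, is periodic in $t$, and is constant neither in $t$ nor in $x$. We begin with their existence.

\begin{theorem}[Periodic patterns]\label{T1}
Let $N\in\{2,3\}$, and let $\Omega\subset\R^N$ be a smooth bounded domain on which the Neumann Laplacian has at least one simple positive eigenvalue. Let $\gamma,D_0,D_1,D_2>0$. Then there are infinitely many numbers $\chi_*>0$, accumulating at $0$, with the following property. For each sufficiently large $M$ there is $\kappa_0>0$ such that \eqref{model}, with \eqref{scaling} and $\chi=\chi_*+M\kappa$, has a periodic pattern for all $\kappa\in(0,\kappa_0)$. In particular, $(1,1)$ is not globally asymptotically stable.
\end{theorem}

\begin{remark}
The hypothesis on $\Omega$ holds for generic smooth domains \cite[Chapter 6]{Henry2}, and for disks and balls, whose radial eigenvalues are simple \cite[Section 2]{HS}. By \eqref{small}, in the plane no pattern exists if $\chi$ is made small while the other parameters are kept fixed, so the patterns are caused by prey-taxis. Dilating $\Omega$ by $\kappa^{-1/2}$ gives examples with arbitrary prescribed diffusion rates $D_1,D_2$ and the large taxis coefficient $\chi/\kappa$.
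\end{remark}

Theorem \ref{T1} makes no assertion about stability. Our second result shows that a pattern can attract an open set of initial data.

\begin{theorem}[Bistability]\label{T2}
Let $\gamma,D_0,D_1,D_2>0$. There exist strictly convex domains $\Omega_k\subset\R^2$ with analytic boundaries, converging smoothly to the unit disk, and positive numbers $\kappa_k\to0$ and $\chi_k\to\chi_*>0$, such that for each $k$ the corresponding system \eqref{model}, \eqref{scaling} has the following properties.
\begin{itemize}
\item[(1)] The steady state $(1,1)$ is locally asymptotically stable.
\item[(2)] There is a periodic pattern $(u_p,v_p)$ which is orbitally asymptotically stable. More precisely, let $(u_0,v_0)\in H^3(\Omega)\times H^2(\Omega)$ satisfy the boundary conditions and be close enough to its orbit. Then the solution is global and, for some $t_0\in\R$ and $C,\sigma_0>0$,
\[
\|u(\cdot,t)-u_p(\cdot,t+t_0)\|_{H^3}+\|v(\cdot,t)-v_p(\cdot,t+t_0)\|_{H^2}\le Ce^{-\sigma_0t}\quad\text{for all }t>0 .
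\]
\end{itemize}
\end{theorem}

The following elementary observation explains why a counterexample has to depend on time.

\begin{proposition}[Absence of stationary patterns]\label{steady}
For all $N\ge1$ and all positive parameters, $(1,1)$ is the only positive classical steady state of \eqref{model}.
\end{proposition}

\begin{remark}
Our patterns have amplitude of order $\kappa$, and the construction relies on the curvature of $\partial\Omega$ (Lemma \ref{square}). It gives no information about intervals or rectangles.
\end{remark}

In Section 2 we rewrite \eqref{model} as an equation for periodic functions and prove the basic estimates. Section 3 contains the proof of Theorem \ref{T1}. In Section 4 we prove Theorem \ref{T2} by locating the Floquet multipliers. Proposition \ref{steady} is proved in the Appendix.

\section{Reformulation and Preliminaries}

Let $(\varphi_a)_{a\ge0}$ be a real orthonormal basis of Neumann eigenfunctions, $-\Delta\varphi_a=\lambda_a\varphi_a$, with $\lambda_0=0$. The eigenvalues need not be listed in increasing order; the index $1$ is reserved for a distinguished positive one. Put
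\[
\omega_a=\sqrt{\gamma+\chi\lambda_a},\qquad m_a=\tfrac12\big(D_0+(D_1+D_2)\lambda_a\big).
\]
We look for solutions of the form
\begin{equation}\label{ansatz}
(u,v)(x,t)=(1,1)+\kappa Z(x,\varpi t),\qquad \varpi=\omega_1+\kappa\xi,
\end{equation}
where $Z=(U,V)$ depends on $s\in\T=\R/2\pi\mathbb Z$, and $\xi\in\R$ is unknown. Under \eqref{scaling}, system \eqref{model} becomes
\begin{equation}\label{main}
LZ=\cN(Z,Z),\qquad L=\kappa^{-1}(\varpi\partial_s-\mathcal A)+\mathcal D,
\end{equation}
where
\[
\mathcal AZ=\big(-V,\ (\gamma-\chi\Delta)U\big),\qquad
\mathcal DZ=\big((D_0-D_1\Delta)U,\ -D_2\Delta V\big),
\]
and $\cN$ is the symmetric bilinear map determined by
\[
\cN(Z,Z)=\big(-UV-\kappa D_0U^2,\ \gamma UV-\chi\nabla\cdot(V\nabla U)\big).
\]
All spaces and maps are complexified, and ``c.c.'' stands for the complex conjugate.

For a signed index $\alpha=(a,\pm)$, set $\omega_\alpha=\pm\omega_a$ and $e_\alpha=\varphi_a(1,-i\omega_\alpha)$. Then $\mathcal Ae_\alpha=i\omega_\alpha e_\alpha$, and the coordinate of a pair $(f,g)$ along $e_\alpha$ is
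\begin{equation}\label{coord}
[(f,g)]_\alpha=\frac12\int_\Omega\Big(f+\frac{ig}{\omega_\alpha}\Big)\varphi_a .
\end{equation}
The coefficient of $e^{ins}e_\alpha$ in a periodic function $Z$ is denoted by $[Z]_{n,\alpha}$. We abbreviate $(a,+)$ to $a$, and write $-(n,a)$ for the conjugate index $(-n,(a,-))$.

Let $H_\nu^p$ be the domain of the power $(1-\Delta)^{p/2}$ of the Neumann Laplacian. Thus $H^1_\nu=H^1$, while $H^2_\nu$ and $H^3_\nu$ consist of the functions in $H^2$ and $H^3$ with zero normal derivative. We equip $X^p=H_\nu^{p+1}\times H_\nu^p$ with the equivalent norm given by
\[
\|Z\|_{X^p}^2=\sum_\alpha(1+\lambda_a)^{p+1}|[Z]_\alpha|^2 .
\]
We write $\|\cdot\|$ for the norm of $H^1(\T;X^2)$. For an operator commuting with translations in $s$, we write $\|\cdot\|_*$ for its norm from $L^2(\T;X^1)$ to $L^2(\T;X^2)$. This is also its norm from $H^1(\T;X^1)$ to $H^1(\T;X^2)$.

Throughout this section we consider a sequence of problems with
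\[
\kappa_k\to0,\qquad \chi_k\to\chi_*>0,\qquad \Omega_k=\Phi_k(\Omega),
\]
where the diffeomorphisms $\Phi_k$ tend to the identity in $C^\infty(\bar\Omega)$. The case $\Omega_k=\Omega$ is included. By the min-max principle, we can label the eigenvalues so that $\lambda_a(\Omega_k)/\lambda_a(\Omega)\to1$ uniformly in $a\ne0$. The index $k$ is usually omitted, and constants do not depend on it.

\begin{lemma}\label{bilinear}
The map $\cN:X^2\times X^2\to X^1$ is uniformly bounded. Consequently there is $C_0>0$ such that
\[
\|\cN(Z,Q)\|_{H^j(\T;X^1)}\le C_0\|Z\|\,\|Q\|_{H^j(\T;X^2)},\qquad j=0,1 .
\]
\end{lemma}

\begin{proof}
Since $N\le3$, the space $H^2(\Omega)$ is an algebra, and so is $H^2_\nu$. If $U\in H^3_\nu$ and $V\in H^2_\nu$, then $UV,U^2\in H^2_\nu$ and $V\nabla U\in H^2$. The constants in the Sobolev and elliptic estimates are uniform because $\Phi_k\to\mathrm{id}$. The last assertion follows from the product rule and the embedding $H^1(\T)\subset L^\infty(\T)$.
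\end{proof}

In our applications the limits
\[
\delta_{n,\alpha}=\lim_{k\to\infty}\frac{\omega_\alpha-n\omega_1}{\kappa}\in[-\infty,\infty]
\]
exist for all $(n,\alpha)$, and we assume this from now on. We call $\mathcal R=\{(n,\alpha):\delta_{n,\alpha}\in\R\}$ the \emph{resonant set}. Using the limiting values of $m_a$, define the diagonal operator $\mathcal T$ by
\[
[\mathcal TZ]_{n,\alpha}=\frac{[Z]_{n,\alpha}}{m_a+i(n\xi-\delta_{n,\alpha})}\quad\text{on }\mathcal R,\qquad [\mathcal TZ]_{n,\alpha}=0\quad\text{off }\mathcal R .
\]

\begin{lemma}\label{resolvent}
For large $k$, the operator $(L+\sigma)^{-1}:L^2(\T;X^1)\to L^2(\T;X^3)$ exists for all $\xi\in\R$ and $\operatorname{Re}\sigma\ge0$. The following statements hold uniformly in these parameters.
\begin{itemize}
\item[(i)] Its restriction to the modes $a>a_0$ has $\|\cdot\|_*$-norm tending to $0$ as $a_0\to\infty$, uniformly in $k$. Also $\|(L+\sigma)^{-1}\|_*\to0$ as $\operatorname{Re}\sigma\to\infty$, uniformly in $k$.
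\item[(ii)] For each fixed $a$, its matrix on the span of $e^{ins}e_{(a,\pm)}$ differs by $O(\kappa)$, uniformly in $n$, from the diagonal matrix with entries
\[
\frac1{m_a+p_{n,\alpha}},\qquad p_{n,\alpha}:=\sigma+\frac{i(n\varpi-\omega_\alpha)}{\kappa}.
\]
\end{itemize}
Moreover, if $\sigma_k\to0$ and $\operatorname{Re}\sigma_k\ge0$, then
\begin{equation}\label{limit}
\|(L+\sigma_k)^{-1}-\mathcal T\|_*\to0\quad\text{uniformly for bounded }\xi .
\end{equation}
\end{lemma}

\begin{proof}
On the span of $e^{ins}e_{(a,\pm)}$, the operator $L+\sigma$ has the matrix
\[
\begin{pmatrix}m_a+p_{n,(a,+)}&m_a'\\ m_a'&m_a+p_{n,(a,-)}\end{pmatrix},
\qquad m_a'=\tfrac12\big(D_0+(D_1-D_2)\lambda_a\big).
\]
Its Hermitian part has the eigenvalues $\operatorname{Re}\sigma+D_0+D_1\lambda_a$ and $\operatorname{Re}\sigma+D_2\lambda_a$. Unless $a=0$ and $\operatorname{Re}\sigma=0$, the inverse therefore exists and has norm at most $(\operatorname{Re}\sigma+\min\{D_1,D_2\}\lambda_a)^{-1}$. Multiplying this bound by $(1+\lambda_a)^{1/2}$ gives (i).

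Both diagonal entries have modulus at least $m_a>0$. They differ by $2i\omega_a/\kappa$, so one of them has modulus at least $\omega_a/\kappa$. Cramer's rule now gives (ii), and also the invertibility for $a=0$.

Finally, fix $\alpha$ and let $\xi$ be bounded. There is an integer $n_0$ such that $|n\varpi-\omega_\alpha|\ge\omega_1/4$ for all $n\ne n_0$ and all large $k$. For $n=n_0$, the entry in (ii) converges to the corresponding entry of $\mathcal T$. Since the entries of $\mathcal T$ are bounded by $1/m_a$, the tail estimate in (i) holds for $\mathcal T$ as well, and \eqref{limit} follows.
\end{proof}

We next compute the interaction of two resonant waves.

\begin{lemma}\label{coupling}
Suppose that $\omega_1\to\omega$, $\omega_l\to2\omega$ and $\int_{\Omega_k}\varphi_1^2\varphi_l\to\Gamma_l$. Then
\[
2[\cN(\bar e_1,e_l)]_1\to c_1\Gamma_l,\qquad [\cN(e_1,e_1)]_l\to c_2\Gamma_l,
\]
where $c_1=\frac14(\gamma-8\omega^2+2i\omega)$ and $c_2=\frac18(\gamma+4\omega^2+4i\omega)$. Moreover,
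\begin{equation}\label{phase}
-c_1c_2=|c_1c_2|e^{i\psi}\quad\text{with }0<\psi<\frac\pi2 .
\end{equation}
\end{lemma}

\begin{proof}
Let $\alpha,\beta,\zeta$ be signed indices over $a,b,c$, and put $I=\int\varphi_a\varphi_b\varphi_c$. Testing $\Delta(\varphi_b\varphi_c)$ with $\varphi_a$ gives
\[
\chi\int\varphi_a\nabla\varphi_b\cdot\nabla\varphi_c=\frac\chi2(\lambda_b+\lambda_c-\lambda_a)I=\frac12(\omega_b^2+\omega_c^2-\omega_a^2-\gamma)I .
\]
Hence $[\cN(e_\alpha,e_\beta)]_\zeta$ is $I$ times a continuous function of $\kappa$ and the three frequencies. It suffices to evaluate this function when $\kappa=0$ and $\omega_\zeta=\omega_\alpha+\omega_\beta$. In that case the last displayed expression equals $(\omega_\beta\omega_\zeta-\gamma/2)I$, and
\[
2\cN(e_\alpha,e_\beta)=\Big(i\omega_\zeta\varphi_a\varphi_b,\ -i\gamma\omega_\zeta\varphi_a\varphi_b+i\chi\nabla\cdot(\omega_\alpha\varphi_a\nabla\varphi_b+\omega_\beta\varphi_b\nabla\varphi_a)\Big).
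\]
The integrals of the two components against $\varphi_c$ are $i\omega_\zeta I$ and $-i\omega_\zeta(\gamma/2+2\omega_\alpha\omega_\beta)I$. By \eqref{coord},
\[
2[\cN(e_\alpha,e_\beta)]_\zeta=\tfrac14\big(\gamma+4\omega_\alpha\omega_\beta+2i\omega_\zeta\big)I .
\]
The choices $(\omega_\alpha,\omega_\beta)=(-\omega,2\omega)$ and $(\omega,\omega)$ give $c_1$ and $c_2$. Finally,
\begin{equation}\label{product}
-32c_1c_2=(4\omega^2+\gamma)(8\omega^2-\gamma)+8\omega^2+6i\omega(4\omega^2-\gamma).
\end{equation}
Its real and imaginary parts are positive since $\omega^2\ge\gamma$.
\end{proof}

The last lemma of this section is a Lyapunov--Schmidt reduction. Let $\Pi$ be the coordinate projection onto a finite set of indices which contains $(1,1)$ and is invariant under conjugation.

\begin{lemma}\label{reduction}
Assume that $\|(1-\Pi)L^{-1}\|_*\le\varrho$ for $\xi$ in some interval. For each real $Z_0=\Pi Z_0$ with $8C_0\varrho\|Z_0\|\le1$, the equation
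\[
Z'=(1-\Pi)L^{-1}\cN(Z_0+Z',Z_0+Z')
\]
has a real solution $Z'$ which depends continuously on $(Z_0,\xi)$ and satisfies $\|Z'\|\le4C_0\varrho\|Z_0\|^2$. Put $Z=Z_0+Z'$. If in addition
\begin{equation}\label{finite}
Z_0=\Pi L^{-1}\cN(Z,Z),
\end{equation}
$[Z_0]_{1,1}\neq0$, $\varpi>0$ and $\kappa\|Z\|_{L^\infty}<1$, then \eqref{ansatz} is a periodic pattern.
\end{lemma}

\begin{proof}
By Lemma \ref{bilinear}, the right-hand side maps the ball $\|Z'\|\le\|Z_0\|$ into the ball of radius $4C_0\varrho\|Z_0\|^2\le\frac12\|Z_0\|$. Its Lipschitz constant there is at most $4C_0\varrho\|Z_0\|\le\frac12$, and it preserves real functions. It is continuous in the parameters, because $L^{-1}$ is strongly continuous in $\xi$ by dominated convergence. The uniform contraction principle gives $Z'$.

If \eqref{finite} holds, then $Z=L^{-1}\cN(Z,Z)$ belongs to $H^1(\T;X^3)$ and solves \eqref{main}. As $N\le3$, the functions $U,\nabla U,D^2U,V,\nabla V$ are H\"older continuous. Schauder estimates for the two scalar equations show that the solution is classical. It is positive because $\kappa\|Z\|_{L^\infty}<1$, and it depends on both $x$ and $t$ because $[Z]_{1,1}\ne0$.
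\end{proof}

\section{Proof of Theorem \ref{T1}}

\subsection{Existence of resonant modes}
The equality $\omega_l=2\omega_1$ means that $\chi(\lambda_l-4\lambda_1)=3\gamma$. We therefore need $\varphi_1^2$ to have a component with eigenvalue larger than $4\lambda_1$. This never happens on an interval, but it always happens on a smooth domain of higher dimension.

\begin{lemma}\label{square}
Let $\Omega\subset\R^N$, $N\ge2$, be a smooth bounded domain, and let $\varphi$ be a real Neumann eigenfunction with eigenvalue $\lambda>0$. Then $\varphi^2$ is not a finite linear combination of Neumann eigenfunctions.
\end{lemma}

\begin{proof}
Otherwise $\Delta(\varphi^2)$ and $\Delta^2(\varphi^2)$ have zero normal derivatives. Since
\[
\Delta(\varphi^2)=2|\nabla\varphi|^2-2\lambda\varphi^2,\qquad \Delta|\nabla\varphi|^2=2|D^2\varphi|^2-2\lambda|\nabla\varphi|^2,
\]
it follows that
\begin{equation}\label{two}
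\partial_\nu|\nabla\varphi|^2=\partial_\nu|D^2\varphi|^2=0\quad\text{on }\partial\Omega .
\end{equation}
A boundary point farthest from the origin has a connected neighborhood $\Sigma\subset\partial\Omega$ on which the second fundamental form $\mathrm{II}$ is positive definite. Tangential differentiation of $\partial_\nu\varphi=0$ gives $\partial_\nu|\nabla\varphi|^2=-2\,\mathrm{II}(\nabla\varphi,\nabla\varphi)$. Hence $\nabla\varphi=0$ on $\Sigma$. Consequently $\varphi$ equals a constant $c$ on $\Sigma$, and $D^2\varphi=-\lambda c\,\nu\otimes\nu$ there.

Let $r$ be the signed distance to $\partial\Omega$, positive outside. Near $\Sigma$ we have $\varphi_{rr}+H\varphi_r+\Delta_r\varphi=-\lambda\varphi$, where $\Delta_r$ is the Laplacian of the parallel surface and $H=\operatorname{tr}\mathrm{II}>0$ on $\Sigma$. We differentiate in $r$ and use $\varphi=c$ and $\varphi_r=0$ on $\Sigma$ to get $\varphi_{rrr}=-H\varphi_{rr}$ there. Thus
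\[
\partial_\nu|D^2\varphi|^2=2\varphi_{rr}\varphi_{rrr}=-2H\lambda^2c^2\quad\text{on }\Sigma,
\]
and \eqref{two} gives $c=0$. The extension of $\varphi$ by zero across $\Sigma$ is then a weak solution of the eigenvalue equation, and hence analytic. This forces $\varphi\equiv0$, a contradiction.
\end{proof}

\subsection{Construction of periodic solutions}
Let $\lambda_1>0$ be a simple eigenvalue. By Lemma \ref{square}, there are arbitrarily large eigenvalues $\Lambda>4\lambda_1$ with
\[
\Gamma^2:=\sum_{\lambda_l=\Lambda}\Gamma_l^2>0,\qquad \Gamma_l=\int_\Omega\varphi_1^2\varphi_l .
\]
We fix one of them and set
\begin{equation}\label{chistar}
\chi_*=\frac{3\gamma}{\Lambda-4\lambda_1},\qquad \omega=\sqrt{\gamma+\chi_*\lambda_1},\qquad m_*=\tfrac12\big(D_0+(D_1+D_2)\Lambda\big).
\end{equation}
For $\delta>0$ we take
\begin{equation}\label{chidelta}
\chi=\chi_*\Big(1+\frac{4\omega\delta}{3\gamma}\kappa\Big),
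\end{equation}
and we let $\Pi$ be the projection onto the indices $\pm(1,1)$. There may be further resonances with higher harmonics. The next lemma shows that all of them are weak when $\delta$ is large.

\begin{lemma}\label{detune}
The resonant set consists of the indices $\pm(n,a)$ with $n\geq1$ and $\gamma+\chi_*\lambda_a=n^2\omega^2$. For these, $\delta_{n,a}=\frac{2(n^2-1)}{3n}\delta$. There is a constant $C_1$, independent of $\delta$, such that $\|(1-\Pi)\mathcal T\|_*\le C_1/\delta$ whenever $|\xi|\le\delta/4$.
\end{lemma}

\begin{proof}
For every other index, $\omega_\alpha-n\omega_1$ has a nonzero limit as $\kappa\to0$. If $\gamma+\chi_*\lambda_a=n^2\omega^2$, then
\[
\omega_a^2-n^2\omega_1^2=\gamma(n^2-1)\Big(\frac{\chi}{\chi_*}-1\Big)=\frac43(n^2-1)\omega\delta\kappa,
\]
which gives the value of $\delta_{n,a}$. Since $\lambda_1$ is simple, $n=1$ occurs only for $a=1$. For $n\ge2$ we have $\delta_{n,a}\ge n\delta/2$, and hence $|n\xi-\delta_{n,a}|\ge n\delta/4$. Since $(1+\lambda_a)^{1/2}\le Cn$, the estimate follows.
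\end{proof}

\begin{proof}[Proof of Theorem \ref{T1}]
By \eqref{phase}, $ic_1c_2=|c_1c_2|(\sin\psi-i\cos\psi)$. Hence the map
\[
\mathcal F(y,\xi)=(m_1+i\xi)y-ic_1c_2\Gamma^2y^3
\]
from $(0,\infty)\times\R$ to $\C$ vanishes at
\[
y_0=\Big(\frac{m_1}{|c_1c_2|\Gamma^2\sin\psi}\Big)^{1/2},\qquad \xi_0=-m_1\cot\psi .
\]
Its Jacobian determinant at this point is $-2m_1y_0\ne0$. Fix a small closed disk $\mathcal K\subset(0,\infty)\times\R$ centered at $(y_0,\xi_0)$. For $(y,\xi)\in\mathcal K$, put
\[
Z_0=\sqrt\delta\,y\,e^{is}e_1+\text{c.c.}
\]
We first choose $\delta$ large, and then $\kappa$ so small that $\|L^{-1}-\mathcal T\|_*\le\delta^{-2}$ on $\mathcal K$. This is possible by \eqref{limit}. The constants in the $O$-terms below do not depend on $\delta$, $\kappa$ or $(y,\xi)$.

By Lemma \ref{detune}, Lemma \ref{reduction} applies with $\varrho=O(\delta^{-1})$ and yields $\|Z'\|=O(1)$. The function $\cN(Z_0,Z_0)$ contains only the harmonics $0,\pm2$. Substituting the bound on $Z'$ back into its equation and using Lemma \ref{coupling}, we obtain
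\begin{align*}
Z'&=\mathcal T\cN(Z_0,Z_0)+O(\delta^{-1/2})\\
&=\sum_{\lambda_l=\Lambda}\frac{c_2\Gamma_l\,\delta y^2}{m_*+i(2\xi-\delta)}e^{2is}e_l+\text{c.c.}+O(\delta^{-1/2})\\
&=\sum_{\lambda_l=\Lambda}ic_2\Gamma_ly^2e^{2is}e_l+\text{c.c.}+O(\delta^{-1/2}).
\end{align*}
Here and below, $\kappa$ is decreased if necessary to absorb the errors in Lemma \ref{coupling}. Since $[\cN(Z_0,Z_0)]_{1,1}=0$ and $\cN(Z',Z')=O(1)$, it follows that
\[
[\cN(Z,Z)]_{1,1}=2[\cN(Z_0,Z')]_{1,1}+O(1)=\sqrt\delta\,ic_1c_2\Gamma^2y^3+O(1).
\]
Both sides of \eqref{finite} are real, so only their $(1,1)$ coordinates need to agree. After multiplication by $(m_1+i\xi)/\sqrt\delta$, this condition reads
\[
\mathcal F(y,\xi)=O(\delta^{-1/2}),
\]
with a right-hand side that is continuous on $\mathcal K$. For large $\delta$ it has a solution, by the invariance of the Brouwer degree. With $\delta$ fixed, $\|Z\|$ stays bounded as $\kappa\to0$, so Lemma \ref{reduction} provides a periodic pattern. Finally, \eqref{chidelta} has the form $\chi=\chi_*+M\kappa$ with $M$ proportional to $\delta$, and $\chi_*\to0$ as $\Lambda\to\infty$.
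\end{proof}

\section{Stabilization to periodic patterns}

To prove Theorem \ref{T2} we let the basic wave resonate with two second harmonics. One of them amplifies it, and the other acts as an absorber which becomes more effective as the amplitude grows. The two harmonics are obtained by splitting a double eigenvalue of the unit disk.

We use polar coordinates $(r,\theta)$ and two known facts about the disk.
\begin{itemize}
\item Each Neumann eigenspace is spanned by $J_\ell(\sqrt\lambda\,r)\cos\ell\theta$ and $J_\ell(\sqrt\lambda\,r)\sin\ell\theta$ for a single angular number $\ell\ge0$. This result of Ashu is proved in \cite[Section 2]{HS}.
\item The least positive eigenvalue is $\lambda_1=(1.841\ldots)^2>3$, and it has $\ell=1$. The next eigenvalue is $(3.054\ldots)^2>\frac52\lambda_1$, and the next one with $\ell=1$ is $(5.331\ldots)^2>5\lambda_1$; see \cite[Table 9.5]{AS}.
\end{itemize}
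Let $\varphi_1$ be the normalized multiple of $J_1(\sqrt{\lambda_1}\,r)\cos\theta$. At $r=1$ we have $\partial_r\Delta(\varphi_1^2)=-4(\partial_\theta\varphi_1)^2$, and this function has a nonzero $\cos2\theta$ component. Thus the $\cos2\theta$ component of $\varphi_1^2$ is not a finite sum of eigenfunctions. Consequently there are arbitrarily large eigenvalues $\Lambda$ with $\ell=2$ such that the projection of $\varphi_1^2$ onto their eigenspace has $L^2$-norm $\Gamma>0$. We consider only such $\Lambda$, and define $\chi_*,\omega,m_*$ by \eqref{chistar}. The two modes issuing from $\Lambda$ carry the labels $2$ and $3$.

\subsection{Stability for the amplitude system}
Consider
\begin{equation}\label{ode}
\begin{cases}
A'=-m_1A+c_1\bar A(\Gamma_2B_2+\Gamma_3B_3),\\
B_l'=(-m_*+i\delta_l)B_l+c_2\Gamma_lA^2,\qquad l=2,3 .
\end{cases}
\end{equation}
A \emph{rotating wave} is a solution $(Ae^{i\xi t},B_2e^{2i\xi t},B_3e^{2i\xi t})$ with constants $A>0$, $B_l\in\C$ and $\xi\in\R$. Equivalently,
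\begin{equation}\label{wave}
(m_1+i\xi)A=c_1\bar A\sum_{l=2,3}\Gamma_lB_l,\qquad \big(m_*+i(2\xi-\delta_l)\big)B_l=c_2\Gamma_lA^2 .
\end{equation}
In the rotating frame it is an equilibrium. Its real $6\times6$ Jacobian matrix $\mathcal J$ annihilates $W=(iA,2iB_2,2iB_3)$. We call the wave \emph{stable} if $0$ is an algebraically simple eigenvalue of $\mathcal J$ and the other five eigenvalues have negative real parts.

A stable wave is a nondegenerate solution of \eqref{wave} in the unknowns $(A,B_2,B_3,\xi)\in\R\times\C^2\times\R$. Indeed, $W$ is transversal to $\{\operatorname{Im}A=0\}$, and the derivative with respect to $\xi$ is $\pm W$, which is not in the range of $\mathcal J$. In particular, stable waves persist under small changes of the coefficients.

\begin{lemma}\label{odestable}
For each sufficiently large $\Lambda$ there exist real numbers $\delta_2\ne\delta_3$ and $\theta_0\in(0,\frac\pi2)$ such that \eqref{ode}, with $\Gamma_2=\Gamma\cos\theta_0$ and $\Gamma_3=\Gamma\sin\theta_0$, has a stable rotating wave.
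\end{lemma}

\begin{proof}
For $\rho>0$, substitute $A=\rho\tilde A$, $B_l=c_2\Gamma_l\rho^2\tilde B_l/m_*$ and $\tilde t=m_*t$. Dropping the tildes, we get
\begin{equation}\label{normal}
A'=-\mu A-e^{i\psi}\bar A(w_2B_2+w_3B_3),\qquad B_l'=(-1+i\hat\delta_l)B_l+A^2,
\end{equation}
where $\mu=m_1/m_*$, $\hat\delta_l=\delta_l/m_*$ and $w_l=|c_1c_2|\rho^2\Gamma_l^2/m_*^2$. Any positive $w_2,w_3$ can be obtained by choosing $\rho$ and $\theta_0$. As $\Lambda\to\infty$ we have $\mu\to0$ and $\omega^2\to\gamma$, so that $\psi\to\psi_\infty\in(0,\frac\pi2)$ by \eqref{product}. By persistence, it suffices to find $w_l>0$ and $\hat\delta_2\ne\hat\delta_3$ for which \eqref{normal} has a stable wave when $\mu=0$ and $\psi=\psi_\infty$.

\textbf{Step 1.} Define
\[
G(p)=-e^{i\psi}\sum_{l=2,3}\frac{w_l}{p+1-iy_l},
\]
and take $y_3=-1$ and $y_2=w_2=y$. As $y\to\infty$,
\[
G(0)\to-e^{i\psi}\Big(i+\frac{w_3(1-i)}2\Big),\qquad G'(0)\to-\frac{iw_3}2e^{i\psi}.
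\]
We determine $w_3$ from the linear equation $\operatorname{Re}G(0)=0$. Then, as $y\to\infty$,
\[
w_3\to\frac{2\sin\psi}{\cos\psi+\sin\psi},\quad
\operatorname{Im}G(0)\to\frac{-1}{\cos\psi+\sin\psi},\quad
\operatorname{Im}G'(0)\to\frac{-\sin\psi\cos\psi}{\cos\psi+\sin\psi}.
\]
We can therefore fix $y$ so large that $w_3>0$ and
\begin{equation}\label{G}
G(0)=-ig\ \text{ with }g>0,\qquad \operatorname{Im}G'(0)<0 .
\end{equation}

\textbf{Step 2.} For small $E>0$, set $\xi=-gE$ and $\hat\delta_l=y_l+2\xi$. Then $A=\sqrt E$ and $B_l=E/(1-iy_l)$ define a rotating wave. As $E\to0$, four eigenvalues of $\mathcal J$ tend to $-1\pm iy_l$ and the other two tend to $0$.

To find the latter, let $f$ and $\tilde f$ be the relative perturbations of $A$ and $\bar A$ in an eigenvector with a small eigenvalue $p$. Eliminating the perturbations of $B_l$ and $\bar B_l$ gives
\[
\big(p-igE-2EG(p)\big)f+igE\tilde f=0,\qquad \big(p+igE-2EG^\sharp(p)\big)\tilde f-igEf=0,
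\]
where $G^\sharp(p)=\overline{G(\bar p)}$. Write $G(p)=-ig+pG_1(p)$. The determinant of this system is
\[
p\Big[p\big(1-2EG_1(p)\big)\big(1-2EG_1^\sharp(p)\big)+2igE^2\big(G_1(p)-G_1^\sharp(p)\big)\Big].
\]
By the implicit function theorem, the bracket vanishes at $p=4gE^2\operatorname{Im}G'(0)+O(E^3)$. By \eqref{G}, this eigenvalue has negative real part for small $E$. Hence the wave is stable.
\end{proof}

\subsection{Choice of the domain}
We now realize the parameters of Lemma \ref{odestable} on the domains
\begin{equation}\label{domain}
\Omega_\eta=\big\{r<1+\eta\cos2\theta+\kappa h_0\cos(4\theta-2\theta_0)\big\},\qquad \kappa=\eta^{3/2},
\end{equation}
which are analytic and strictly convex for small $\eta>0$. The term of order $\kappa$ splits $\Lambda$. The larger term of order $\eta$ will remove all unwanted resonances.

We use Hadamard's formula for a multiple eigenvalue (see \cite[Chapter VII]{Kato} and \cite{Henry2}). Let $h$ range over a finite-dimensional space of trigonometric polynomials, and let $\lambda$ be an eigenvalue of the disk. For small $h$, the eigenvalues of $\{r<1+h(\theta)\}$ near $\lambda$ are those of $\lambda+\mathcal M(h)$, where $\mathcal M(h)$ is a symmetric operator on the unperturbed eigenspace with
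\[
\langle\mathcal M(h)f,g\rangle=\int_0^{2\pi}(f_\theta g_\theta-\lambda fg)\big|_{r=1}\,h\,d\theta+O(|h|^2).
\]
The eigenfunctions are the images of the eigenvectors of $\mathcal M(h)$ under an isometry which, after pulling back to the disk, tends smoothly to the identity as $h\to0$.

Quantities on $\Omega_\eta$ carry a superscript $\eta$ in this subsection. The term $\cos2\theta$ contributes to the integral only if $\ell=1$. In that case the normalized eigenfunctions have boundary values $c\cos\theta$ and $c\sin\theta$ with $c^2=2\lambda/(\pi(\lambda-1))$. Therefore, for each fixed $a$,
\begin{equation}\label{shift}
\lambda_a^\eta=\lambda_a+\iota_aP_a\eta+O(\kappa),\qquad P_a=\frac{\lambda_a(\lambda_a+1)}{\lambda_a-1},
\end{equation}
where $\iota_a=-1$ for the $\cos\theta$ modes, $\iota_a=1$ for the $\sin\theta$ modes, and $\iota_a=0$ for all other modes. Moreover, $\varphi_1^\eta\to\varphi_1$.

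Since $\eta^2=o(\kappa)$, the operator $\mathcal M/\kappa$ converges on the eigenspace of $\Lambda$. The limit has eigenvectors with angular parts $\cos(2\theta-\theta_0)$ and $\sin(2\theta-\theta_0)$. The corresponding eigenvalues are $\pm z_1$, where $z_1$ is a fixed nonzero multiple of $h_0$. So if $h_0\ne0$ and the signs of the eigenfunctions are chosen suitably,
\[
\lambda_{2,3}^\eta=\Lambda\pm\kappa z_1+o(\kappa),\qquad
\int_{\Omega_\eta}(\varphi_1^\eta)^2\varphi_2^\eta\to\Gamma\cos\theta_0,\qquad
\int_{\Omega_\eta}(\varphi_1^\eta)^2\varphi_3^\eta\to\Gamma\sin\theta_0 .
\]
Define $\chi=\chi^\eta$ by
\begin{equation}\label{chieta}
3\gamma/\chi=\Lambda-4\lambda_1^\eta-\kappa z_0 .
\end{equation}
Then $\chi\to\chi_*$ and
\begin{equation}\label{deltas}
\frac{\omega_{2,3}^\eta-2\omega_1^\eta}{\kappa}\to\frac{\chi_*(z_0\pm z_1)}{4\omega}.
\end{equation}
We choose $z_0$ and $h_0\ne0$ so that these two limits are $\delta_2$ and $\delta_3$.

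To describe the remaining frequencies, put
\[
R=\frac{\gamma}{\chi_*}+\lambda_1=\frac{\Lambda-\lambda_1}3,\qquad \tau_a=\Big(1+\frac{\lambda_a-\lambda_1}{R}\Big)^{1/2},\qquad S_a=\frac{3P_a}{P_1}.
\]
By \eqref{shift} and \eqref{chieta}, $\gamma/\chi+\lambda_a^\eta=R\tau_a^2+\frac13P_1(4+\iota_aS_a)\eta+O(\kappa)$. Hence
\begin{equation}\label{ratio}
\frac{\omega_a^\eta}{\omega_1^\eta}=\tau_a+\frac{P_1}{6R}F_a\,\eta+O(\kappa),\qquad F_a:=\frac{4+\iota_aS_a}{\tau_a}-\tau_a .
\end{equation}
For $\alpha=(a,\pm)$ we write $\tau_\alpha=\pm\tau_a$ and $F_\alpha=\pm F_a$. These numbers depend only on $\Lambda$ and the spectrum of the disk.

\begin{lemma}\label{separation}
The following statements hold for all sufficiently large $\Lambda$.
\begin{itemize}
\item[(i)] If $\tau_a$ is an integer and $F_a=0$, then $a\in\{1,2,3\}$.
\item[(ii)] If $\alpha,\beta$ are signed indices over $a,b$ with $\tau_\alpha-\tau_\beta\in\{1,2\}$ and $F_\alpha=F_\beta$, then $a,b\in\{1,2,3\}$.
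\end{itemize}
\end{lemma}

\begin{proof}
We may assume $\tau_0>3/4$. The only modes with $\tau_a\le1$ are the constant mode, the mode $1$, and its $\sin\theta$ partner. For the last two we have $F=0$ and $F=6$, respectively. The only modes with $\tau_a=2$ are $2$ and $3$. If $\iota_a\ne0$, then $\tau_a\ge1$ and $|P_a-\lambda_a|\le3$, so that
\begin{equation}\label{large}
\frac{S_a}{\tau_a}=\frac{3R}{P_1}\Big(\tau_a-\frac1{\tau_a}\Big)+O(1)
\end{equation}
uniformly in $a$ and $\Lambda$.

(i) The case $\tau_a=1$ is clear. If $\iota_a=0$, then $F_a=0$ means $\tau_a=2$. If $\iota_a\ne0$ and $\tau_a\ge2$, then \eqref{large} gives $|F_a|\ge(\frac{9R}{4P_1}-1)\tau_a-O(1)$, which is positive for large $R$.

(ii) Let $q=\tau_\alpha-\tau_\beta$. Suppose first that $\alpha$ and $\beta$ have opposite signs. Then $\tau_a+\tau_b=q$ and $F_a+F_b=0$. Necessarily $q=2$, and we may assume $\tau_a\le1$. If $a=0$, then
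\[
\lambda_b=R(\tau_b^2-\tau_0^2)=\frac{4\lambda_1}{1+\tau_0}\in\Big(2\lambda_1,\frac{16}7\lambda_1\Big),
\]
and this interval contains no eigenvalue. Otherwise $\tau_a=\tau_b=1$, and $F_a+F_b=0$ forces $a=b=1$.

If the signs agree, we may assume $\tau_a=\tau_b+q$. The equality $F_a=F_b$ then reads
\begin{equation}\label{bad}
\frac{\iota_aS_a}{\tau_a}-\frac{\iota_bS_b}{\tau_b}=q+\frac{4q}{\tau_a\tau_b},
\end{equation}
and the right-hand side lies in $(0,9)$. The function $\tau-1/\tau$ vanishes at $1$ and has derivative at least $1$, and we have $\tau_a>7/4$. If $\iota_a\neq0$, then \eqref{large} shows that the left-hand side of \eqref{bad} has modulus at least $\frac{9R}{4P_1}-O(1)$, whatever $\iota_b$ is. This is impossible for large $R$.

Thus $\iota_a=0$, and \eqref{bad} requires $\iota_b=-1$ and
\[
S_b=q\tau_b+4q/\tau_a .
\]
If $b=1$, this says $3=q+4q/(1+q)$. Hence $q=1$ and $a\in\{2,3\}$. If $b\ne1$, then $y:=\lambda_b/\lambda_1>5$. We have $S_b>3y/2$ because $\lambda_1>3$, and also $1\le\tau_b\le\sqrt y$. Therefore $3y/2<2\sqrt y+8/3$, which is false for $y\ge5$.
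\end{proof}

From now on, $\Lambda$ is fixed so that Lemmas \ref{odestable} and \ref{separation} hold. We take any sequence $\eta_k\to0$ and use the problems defined by \eqref{domain} and \eqref{chieta}. Since $\kappa=o(\eta)$, it follows from \eqref{deltas}, \eqref{ratio} and Lemma \ref{separation}(i) that all the limits $\delta_{n,\alpha}$ exist and
\[
\mathcal R=\{\pm(1,1),\ \pm(2,2),\ \pm(2,3)\},\qquad \delta_{1,1}=0,\quad \delta_{2,l}=\delta_l .
\]

\begin{lemma}\label{existence}
Let $(A,B_2,B_3,\xi)$ be the stable wave of Lemma \ref{odestable}. For large $k$, equation \eqref{main} has a solution $(Z_k,\xi_k)$ which defines a periodic pattern, such that $\xi_k\to\xi$ and
\begin{equation}\label{profile}
\Big\|Z_k-\Big(Ae^{is}e_1+\sum_{l=2,3}B_le^{2is}e_l+\mathrm{c.c.}\Big)\Big\|\to0 .
\end{equation}
\end{lemma}

\begin{proof}
Let $\Pi$ be the projection onto $\mathcal R$. By \eqref{limit}, $\|(1-\Pi)L^{-1}\|_*\to0$. Hence $Z'\to0$ in Lemma \ref{reduction}, uniformly for bounded $(Z_0,\xi)$. Take $Z_0$ of the form displayed in \eqref{profile}, with variable coefficients $(A,B_2,B_3)\in\R\times\C^2$. The only interactions of $Z_0$ with itself that produce the harmonics $1$ and $2$ are $2-1$ and $1+1$. By \eqref{limit} and Lemma \ref{coupling}, equation \eqref{finite} is therefore equivalent to a continuous perturbation of \eqref{wave}, and the perturbation tends to zero locally uniformly. The stable wave is a nondegenerate solution of \eqref{wave}, so the Brouwer degree gives solutions converging to it.
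\end{proof}

\subsection{Floquet multipliers}
In the original time, $Z=((u,v)-(1,1))/\kappa$ satisfies
\begin{equation}\label{evolution}
Z_t+\kappa\mathcal DZ=\mathcal AZ+\kappa\cN(Z,Z).
\end{equation}
With respect to the product norm of $X^1=H^2_\nu\times H^1_\nu$, the operator $\mathcal D$ is self-adjoint and nonnegative. It has domain $X^3$ and compact resolvent, and its fractional power space of order $\frac12$ is $X^2$. The right-hand side of \eqref{evolution} is a smooth map from $X^2$ to $X^1$. Thus \eqref{evolution} is a semilinear parabolic equation in the sense of \cite{Henry1}, and the period map of its linearization along a periodic solution is compact on $X^2$. The nonzero eigenvalues of this map are the Floquet multipliers.

We shall use the following result \cite[Theorem 8.2.3]{Henry1}: a nonconstant periodic solution is exponentially orbitally stable with asymptotic phase if the multiplier $1$ is algebraically simple and all other multipliers lie in the open unit disk.

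\begin{lemma}\label{floquet}
For large $k$, the solution in Lemma \ref{existence} satisfies these conditions.
\end{lemma}

\begin{proof}
A multiplier $e^{2\pi\kappa\sigma/\varpi}$ corresponds to a solution $e^{\kappa\sigma t}Q(\varpi t)$ of the linearized equation, where $0\ne Q\in L^2(\T;X^2)$ and
\begin{equation}\label{eigen}
(L+\sigma)Q=2\cN(Z_k,Q).
\end{equation}
For any integer $j$, the substitution
\begin{equation}\label{gauge}
(\sigma,Q)\mapsto(\sigma+ij\varpi/\kappa,\ e^{-ijs}Q)
\end{equation}
preserves both \eqref{eigen} and the multiplier. We pass to subsequences freely.

\textbf{Step 1.} Suppose that $(\sigma_k,Q_k)$ solves \eqref{eigen}, with $\operatorname{Re}\sigma_k\ge0$ and $\|Q_k\|_{L^2(\T;X^2)}=1$. We show that $\sigma_k\to0$ after a substitution \eqref{gauge}.

By Lemma \ref{bilinear}, the right-hand side of \eqref{eigen} is bounded in $L^2(\T;X^1)$. Hence $\operatorname{Re}\sigma_k$ is bounded, by Lemma \ref{resolvent}(i). Using \eqref{gauge}, we arrange that $\kappa|\operatorname{Im}\sigma_k|\le\varpi$. We may assume that each $p_{n,\alpha}$ converges in $\C\cup\{\infty\}$. Let $\mathcal S$ be the set of indices for which the limit is finite.

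For fixed $\alpha$, we have $|p_{n,\alpha}|\ge1/\kappa$ for all $n$ outside a finite set independent of $k$. Lemma \ref{resolvent} therefore gives the following concentration property:
\begin{itemize}
\item[(C)] For each $\epsilon>0$ there is a finite set $\mathcal S'\subset\mathcal S$ such that the part of $Q_k$ outside $\mathcal S'$ has norm at most $\epsilon$ for all large $k$.
\end{itemize}

Suppose that no two elements $(n,\alpha),(n',\beta)\in\mathcal S$ satisfy $n-n'\in\{1,2\}$. By \eqref{profile}, $Z_k$ consists of the harmonics $\pm1,\pm2$ up to an error $o(1)$. Together with (C) and Lemma \ref{bilinear}, this gives $[\cN(Z_k,Q_k)]_{n,\alpha}\to0$ for each $(n,\alpha)\in\mathcal S$. By Lemma \ref{resolvent}(ii), $[Q_k]_{n,\alpha}\to0$ on $\mathcal S$. This contradicts (C) and the normalization of $Q_k$.

So such a pair exists. Since $p_{n,\alpha}-p_{n',\beta}$ is bounded, we have
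\[
\frac{\omega_\alpha-\omega_\beta}{\omega_1}=n-n'+O(\kappa).
\]
By \eqref{ratio} and $\kappa=o(\eta)$, this implies $\tau_\alpha-\tau_\beta=n-n'$ and $F_\alpha=F_\beta$. Lemma \ref{separation}(ii) shows that $(\tau_\alpha,\alpha)\in\mathcal R$. Consequently $\sigma_k+i(n-\tau_\alpha)\varpi/\kappa$ is bounded.

After another substitution \eqref{gauge}, we thus have $\sigma_k\to\sigma_\infty$ with $\operatorname{Re}\sigma_\infty\ge0$, and $\mathcal S=\mathcal R$. By (C), the six coordinates of $Q_k$ on $\mathcal R$ converge to a nonzero vector $Q_\infty$. We pass to the limit in \eqref{eigen} by means of \eqref{profile} and Lemmas \ref{resolvent}(ii) and \ref{coupling}. The result is $\mathcal JQ_\infty=\sigma_\infty Q_\infty$, where $\mathcal J$ is written in the coordinates $(A,B_2,B_3,\bar A,\bar B_2,\bar B_3)$. Since the rotating wave is stable, $\sigma_\infty=0$.

\textbf{Step 2.} Assume that the lemma fails for infinitely many $k$. We claim that there exist $\sigma_k\to0$ with $\operatorname{Re}\sigma_k\ge0$, numbers $r_k\in\C$ and functions $Q_k\notin\C\,\partial_sZ_k$ such that
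\begin{equation}\label{jordan}
(L+\sigma_k)Q_k=2\cN(Z_k,Q_k)+r_k\partial_sZ_k .
\end{equation}
Note that $\partial_sZ_k$ solves \eqref{eigen} with $\sigma=0$.

If there is a multiplier different from $1$ with modulus at least $1$, the claim follows from Step 1 with $r_k=0$, because $\sigma_k\ne0$.

If the multiplier $1$ is not algebraically simple, there is a vector outside $\C\,\partial_sZ_k(0)$ which the period map changes only by a multiple of $\partial_sZ_k(0)$. The corresponding solution of the linearized equation becomes periodic after we subtract a multiple of $t\,\partial_sZ_k(\varpi t)$. This gives \eqref{jordan} with $\sigma_k=0$, and the claim is proved.

Adding a multiple of $\partial_sZ_k$ to $Q_k$ changes only $r_k$. The coordinates of $\partial_sZ_k$ at the indices $\pm(1,1)$ tend to $\pm iA$. We may therefore assume that these two coordinates of $Q_k$ are equal, and normalize so that
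\[
\|Q_k\|_{L^2(\T;X^2)}+|r_k|=1 .
\]
By \eqref{limit}, the part of $Q_k$ outside $\mathcal R$ tends to zero. In the limit we obtain $(Q_\infty,r_\infty)\ne(0,0)$ with $-\mathcal JQ_\infty=r_\infty W$. Since $0$ is an algebraically simple eigenvalue of $\mathcal J$, we have $r_\infty=0$ and $Q_\infty\in\C W$. The $A$ and $\bar A$ coordinates of $Q_\infty$ are equal, while those of $W$ are $\pm iA$. Hence $Q_\infty=0$, a contradiction.
\end{proof}

\begin{proof}[Proof of Theorem \ref{T2}]
We discard finitely many $k$. Assertion (2) then follows from Lemmas \ref{existence} and \ref{floquet} and the stability result quoted above, since $X^2=H^3_\nu\times H^2_\nu$.

On the mode $\varphi_a$, the linearization of \eqref{model} at $(1,1)$ has trace $-\varepsilon-(d_1+d_2)\lambda_a<0$ and determinant $(\varepsilon+d_1\lambda_a)d_2\lambda_a+\gamma+\chi\lambda_a>0$. The linearized operator generates an analytic semigroup and has compact resolvent, so its spectral bound is negative. Assertion (1) follows from the principle of linearized stability \cite[Theorem 5.1.1]{Henry1}.
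\end{proof}

\section{Appendix}

We prove Proposition \ref{steady} by a weighted version of the Volterra test functions that underlie \eqref{small}. Let $(u,v)$ be a positive steady state, and put $g=e^{\chi(u-1)/d_2}$ and $z=v/g$. The second equation of \eqref{model} becomes
\[
d_2\nabla\cdot(g\nabla z)+\gamma v(u-1)=0,\qquad \partial_\nu z=0 .
\]
Testing it with $1-1/z$, and the first equation with $1-1/u$, we find
\begin{align*}
d_2\int_\Omega g\frac{|\nabla z|^2}{z^2}&=\gamma\int_\Omega(v-g)(u-1),\\
d_1\int_\Omega\frac{|\nabla u|^2}{u^2}&=\int_\Omega(1-v)(u-1)-\varepsilon\int_\Omega(u-1)^2 .
\end{align*}
Adding $\gamma$ times the second identity to the first gives
\[
d_2\int_\Omega g\frac{|\nabla z|^2}{z^2}+\gamma d_1\int_\Omega\frac{|\nabla u|^2}{u^2}+\gamma\int_\Omega(g-1)(u-1)+\gamma\varepsilon\int_\Omega(u-1)^2=0 .
\]
All four terms are nonnegative. Hence $u\equiv1$, and the first equation of \eqref{model} gives $v\equiv1$. \qed

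\end{document}
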